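# Dynamical beats in disordered waveguide QED: exact crossover to speckle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the transmission of a short, weak pulse through $N$ atoms placed at random along a bidirectional waveguide, keeping backscattering to all orders. For large $N$, the field is the sum of exponentially damped dynamical beats and Gaussian speckle. Their relative strength is a universal function of $\Gamma_{\rm 1D}t$, which we determine. The Bessel law of a continuous medium fails after about $\sqrt N$ beats, and its $t^{-3/2}$ intensity envelope gives way to $t^{-2}(\ln t)^{-3/2}$. A randomly filled lattice follows the same law with a rescaled time.

*Introduction.—* A short pulse leaves a resonant absorber followed by a train of oscillations. These dynamical beats are familiar from Mössbauer spectroscopy and optics [1,2], and they have been observed with atoms coupled to nanofibers [3,4]. Su *et al.* [4] described them with a many-atom theory that reduces, for $N\gg1$, to the Bessel law of a continuous medium. Following Ref. [5], they concluded that the optical depth ($OD$) fixes the signal and that the atomic positions do not matter. Kumlin *et al.* [6] solved the chiral problem for every $N$, and found the same large-$N$ law for random atoms in a bidirectional waveguide. More recent work treats the emergence of unidirectional behavior under disorder averaging [7] and many-photon emission at fixed $OD$ [8].

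Backscattering by a random chain also localizes light [9] and produces very long-lived modes [10]. The continuous description must therefore fail eventually. To our knowledge, the law that replaces it has not been found.

Here we derive that law. We take $N\to\infty$ at fixed $\Gamma_{\rm 1D}t$, where $\Gamma_{\rm 1D}$ is the single-atom decay rate into the guide. This reaches times $N$ times longer than the limit at fixed $N\Gamma_{\rm 1D}t$ used in Refs. [4–6]. We obtain the full distribution of the transmitted field, the visibility of the beats, and the late-time decay.

The calculation builds on the theory of nondispersive layered media. In that setting, the damping of the coherent pulse [11], the moment hierarchy and its associated jump process [12,13], and the Gaussian statistics of incoherent waves [13] are known. Resonant atoms pose a further problem: light detected at one instant contains frequencies for which the sample ranges from transparent to opaque. The Supplementary Information (SI) controls all these frequencies together and contains the proofs.

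*Setup.—* We use the linear, Markovian model of Ref. [4]. Identical two-level atoms sit at $z_1<\dots<z_N$ and decay out of the guide at rate $\Gamma'$. The guided wavevector is $k$, and $OD=2N\Gamma_{\rm 1D}/\Gamma'$. In the frame of the atomic resonance, an input $E_0$ produces the output

$$E(t)=E_0(t)-\frac{\Gamma_{\rm 1D}}2\int_0^\infty e^{-\Gamma't'/2}\,g\!\left(\frac{\Gamma_{\rm 1D}t'}{2}\right)E_0(t-t')\,dt',\tag{1}$$

where

$$g(\tau)=v^\dagger e^{-\tau K}v,\qquad K_{ij}=e^{ik|z_i-z_j|},\qquad v_j=e^{ikz_j}.\tag{2}$$

We write $\tau=\Gamma_{\rm 1D}t/2$. After a short pulse the intensity is proportional to $e^{-\Gamma't}|g(\tau)|^2$, so loss does not change the contrast of the beats.

The continuous medium has $g=\sqrt{N/\tau}\,J_1(2\sqrt{N\tau})$. We divide out its envelope and define

$$G(\tau)=\frac{\sqrt\pi\,\tau^{3/4}}{N^{1/4}}\,g(\tau),\qquad \phi=2\sqrt{N\tau}-\frac{3\pi}4 .\tag{3}$$

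For $N\tau\gg1$ the Bessel law is then $G\simeq\cos\phi$.

The positions enter only through the phases $\zeta_j=e^{2ik(z_{j+1}-z_j)}$. We call an array fully random if these are independent and uniform on the circle. Brackets $\langle\cdot\rangle$ denote the disorder average at fixed $N$.

*Phenomenological model.—* A heuristic argument identifies the relevant scale. Light detuned by $\delta\,\Gamma_{\rm 1D}/2$, with $|\delta|\gg1$, has group delay $\tau=N/\delta^2$. The beats at time $\tau$ come from the interference of the two sidebands $\delta=\pm\sqrt{N/\tau}$.

Each atom reflects a fraction $1/\delta^2$ of this light. The sample is therefore $N/\delta^2=\tau$ mean free paths thick, whatever the value of $N$, and the beat intensity should acquire a factor $e^{-\tau}$. This argument does not describe the light that is reflected several times and still exits forward.

*Many-atom theory.—* For a fully random array of any size, the mean field is

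$$\langle g(\tau)\rangle=e^{-\tau}L^{(1)}_{N-1}(\tau),\tag{4}$$

where $L^{(1)}_{N-1}$ is a Laguerre polynomial. This is the chiral solution [6] with backward emission counted as loss.

To describe the fluctuations, consider an auxiliary random walk $n_\tau$ on $\{0,1,2,\dots\}$. It starts at $0$ and jumps with rates

$$n\to n+1:\ \frac{(n+1)^2}{2n+1},\qquad n\to n-1:\ \frac{n^2}{2n+1}.\tag{5}$$

Physically, $2n+1$ counts the times that a scattering path crosses a given point of the guide. Let $\mathcal R_\tau$ be the event that the walk has jumped at least once and is at $0$ at time $\tau$. Define

$$\ell_\tau=\int_0^\tau\frac{d\tau'}{2n_{\tau'}+1},\qquad F(\tau)=\mathbb E\!\left[(\tau/\ell_\tau)^{3/2}\,\mathbf 1_{\mathcal R_\tau}\right],\tag{6}$$

where $\mathbb E$ averages over the walk. The function $F$ has no parameters.

Our main result is that, for every fixed $\tau>0$ and $N\to\infty$,

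$$\boxed{\,G(\tau)-e^{-\tau/2}\cos\phi\ \longrightarrow\ Z(\tau)\,}\tag{7}$$

in distribution. Here $Z$ is a circular complex Gaussian variable with $\langle|Z|^2\rangle=F(\tau)/2$. The second moments also converge, so

$$\langle|g(\tau)|^2\rangle=\frac{\sqrt N}{\pi\tau^{3/2}}\left[e^{-\tau}\cos^2\phi+\frac{F(\tau)}2+o(1)\right].\tag{8}$$

The convergence holds jointly at any finite set of times. The speckle is independent at distinct values of $\tau$. On the scale of one beat, at times $\tau+\lambda/\sqrt N$ and $\tau+\lambda'/\sqrt N$, its covariance is

$$\frac12\,\mathbb E\!\left[(\tau/\ell_\tau)^{3/2}\cos\frac{\lambda-\lambda'}{\sqrt{\ell_\tau}}\;\mathbf 1_{\mathcal R_\tau}\right].\tag{9}$$

The limits of $F$ are

$$F(\tau)=(2-\sqrt3)\,\tau^2+O(\tau^3)\quad(\tau\to0),\qquad F(\tau)\sim\frac1{\sqrt{2\tau\ln^3\tau}}\quad(\tau\to\infty).\tag{10}$$

Equation (8) gives the visibility of the averaged beats,

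$$\mathcal V(\tau)=\frac1{1+e^{\tau}F(\tau)}.\tag{11}$$

The $\nu$th beat occurs at $\tau\simeq\pi^2\nu^2/4N$, so its visibility depends only on $\nu/\sqrt N$. For small $\tau$, the ratio of a minimum to the neighboring maxima is $F/2\simeq0.82\,\nu^4/N^2$. For large $\tau$, the visibility vanishes exponentially. A random array thus supports of order $\sqrt N$ beats, however large $OD$ is.

After the beats disappear, Eqs. (8) and (10) give

$$\lim_{N\to\infty}\frac{\langle|g(\tau)|^2\rangle}{\sqrt N}\sim\frac{1}{2\sqrt2\,\pi\,\tau^{2}(\ln\tau)^{3/2}},\tag{12}$$

where the exponentially small oscillating term has been dropped. This replaces the $\tau^{-3/2}$ envelope of the Bessel law.

The result extends to other kinds of disorder. Let the $\zeta_j$ be independent and identically distributed, with $\mu=\langle\zeta\rangle$, $|\mu|<1$ and $\langle\zeta^2\rangle\ne1$. Define real numbers $S>0$ and $\kappa$ by

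$$S+2i\kappa=\frac{1+\mu}{1-\mu}.\tag{13}$$

This array can be realized jointly with a fully random array of $\lfloor N/S\rfloor$ atoms, whose response we call $\tilde g$, so that

$$\frac1{\sqrt N}\int_0^\infty\left\langle\left|g(\tau)-Se^{-i\kappa\tau}\tilde g(S\tau)\right|^2\right\rangle d\tau\ \longrightarrow\ 0 .\tag{14}$$

The signal in any fixed window has energy of order $\sqrt N$, so this error is negligible. In particular, $\langle|G|^2\rangle$ approaches $e^{-S\tau}\cos^2\phi+F(S\tau)/2$, in the sense that the absolute difference integrates to $o(1)$ over any window $0<\tau_1\le\tau\le\tau_2$.

For example, take a lattice of constant $d$ whose sites are occupied independently with probability $0<p<1$, and keep the first $N$ atoms. Then $\mu=pe^{2ikd}/[1-(1-p)e^{2ikd}]$. If $kd$ is not a multiple of $\pi/2$, Eq. (14) holds with

$$S=1-p,\qquad\kappa=\frac p2\cot kd .\tag{15}$$

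The number of visible beats grows to order $\sqrt{N/(1-p)}$.

*Comparison with the experiment.—* The measurements of Ref. [4] cover the first few beats, where $b=N\tau=OD\,\Gamma't/4$ is of order one. For a fully random array at fixed $b$, we find

$$\langle|g|^2\rangle-\langle g\rangle^2\ \longrightarrow\ b\int_0^1\frac{1-u}{1+2u}\,J_1^2\!\left(2\sqrt{b(1+2u)}\right)du .\tag{16}$$

Since $g(0)=N$, disorder fills the zeros at relative order $N^{-2}$. For large $b$, the right side approaches $(2-\sqrt3)\sqrt b/2\pi$, which matches Eqs. (8) and (10).

At the first zero of $J_1$, $b\simeq3.67$ and $J_1^2<0.12$ throughout the integral, so Eq. (16) is below $0.15$. The values $OD=11.6$ and $\Gamma_{\rm 1D}\simeq0.03\,\Gamma'$ of Ref. [4] give $N\simeq193$. The leading-order floor is then at most about $4\times10^{-6}$ of the initial scattered intensity. This is far below the reported background and supports the neglect of disorder in that experiment.

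*Discussion.—* Reaching $\tau\simeq1$ costs a factor $e^{-2\Gamma'/\Gamma_{\rm 1D}}$ in intensity. The full crossover therefore requires $\Gamma_{\rm 1D}\gtrsim\Gamma'$, as in superconducting circuits and photonic-crystal waveguides.

Fluctuations of the atom number also reduce the averaged contrast. If $N$ is Poissonian, $\phi$ acquires a Gaussian spread of variance $\tau$, and Eq. (11) is multiplied by $e^{-2\tau}$. Homodyne detection separates the two effects. The mean field (4) is real for every $N$, so the out-of-phase quadrature contains only speckle, with $\langle({\rm Im}\,G)^2\rangle\to F/4$.

Our results assume weak excitation, identical atoms and negligible retardation. They do not include the inhomogeneous broadening modeled in Ref. [4]. Equation (12) takes $N\to\infty$ before $\tau\to\infty$ and does not describe the final decay of a finite chain.

*Conclusions.—* We have extended the theory of dynamical beats from the continuous-medium regime to the whole lifetime of the beats. The optical depth sets their timing. Their contrast is set by $\Gamma_{\rm 1D}t$ and by the single disorder parameter $S$, through the universal function $F$.

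## SUPPLEMENTARY INFORMATION

Constants $C$ and $c$ do not depend on $N$. In Secs. 1.3 and 1.4, all estimates are uniform for $\tau$ in compact subsets of $(0,\infty)$.

### 1. Theory of the fully random array

#### 1.1. Mean field

The transmission coefficient is $T(s)=1-\int_0^\infty e^{-s\tau}g(\tau)\,d\tau$. One atom has amplitudes $t_1=s/(s+1)$ and $r_1=-1/(s+1)$.

Let $T_j$ be the transmission of the first $j$ atoms, and let $R_j$ be their reflection from the right, referred to $z_j$. Summing multiple reflections gives

$$T_{j+1}=\frac{t_1T_j}{1-r_1\zeta_jR_j},\qquad R_{j+1}=r_1+\frac{t_1^2\zeta_jR_j}{1-r_1\zeta_jR_j},\tag{S1}$$

with $T_0=1$ and $R_0=0$. For ${\rm Re}\,s\ge0$ and $s\neq0$, we have $|r_1|<1$, and passivity gives $|T_j|,|R_j|\le1$.

For uniform $\zeta$ and $|a|<1$, we have $\langle(1-a\zeta)^{-1}\rangle=1$ and $\langle|1-a\zeta|^{-2}\rangle=(1-|a|^2)^{-1}$. Averaging one phase at a time yields

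$$\langle T\rangle=t_1^N,\qquad\langle|T|^2\rangle\le\left(\frac{|t_1|^2}{1-|r_1|^2}\right)^{N}=\left(1+\frac{2\,{\rm Re}\,s}{|s|^2}\right)^{-N}.\tag{S2}$$

The inverse Laplace transform of $1-t_1^N$ is Eq. (4). Fejér's formula [14] states that

$$L^{(1)}_{N-1}(\tau)=\pi^{-1/2}N^{1/4}\tau^{-3/4}e^{\tau/2}\cos\phi+O(N^{-1/4}).$$

Hence $\langle G\rangle=e^{-\tau/2}\cos\phi+o(1)$.

#### 1.2. Exact expansion in paths

On the imaginary axis, put $s=i\cot\theta$. Then $t_1=e^{i\theta}\cos\theta$ and $r_1=ie^{i\theta}\sin\theta$. With $R_j=ie^{i\theta}\rho_j$ and $a=e^{2i\theta}\zeta_j\rho_j$, Eq. (S1) becomes

$$T_{j+1}=\frac{e^{i\theta}\cos\theta}{1+a\sin\theta}\,T_j,\qquad\rho_{j+1}=\frac{a+\sin\theta}{1+a\sin\theta}.$$

Define a real matrix $D$ by

$$\frac{\cos\theta}{1+a\sin\theta}\left(\frac{a+\sin\theta}{1+a\sin\theta}\right)^{n'}=\sum_{n\ge0}D_{nn'}\,a^n .$$

Expanding $T_j\rho_j^n$ recursively gives

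$$T=\sum_{\mathbf n}w_{\mathbf n}(\theta)\,e^{iN\xi\theta}\prod_j\zeta_j^{n_j},\qquad w_{\mathbf n}=\prod_{j=0}^{N-1}D_{n_jn_{j+1}},\qquad\xi=\frac1N\sum_{j=0}^{N-1}(2n_j+1).\tag{S3}$$

The sum runs over paths $\mathbf n$ of nonnegative integers with $n_0=n_N=0$. Different paths are orthogonal under the disorder average, and the zero path gives $\langle T\rangle$. Each $w_{\mathbf n}$ is real and even in $\theta$.

The matrix $D$ is orthogonal, because the squared modulus of its prefactor is the Jacobian of the Möbius map on $|a|=1$. Thus $w_{\mathbf n}^2$ is the probability of $\mathbf n$ in a Markov chain with transition probabilities $D_{nn'}^2$.

With $\tanh\eta=\sin\theta$, we have $D=e^{\eta B}$, where the only nonzero entries of $B$ are $B_{n,n+1}=-B_{n+1,n}=n+1$. Writing $c_n=n^2+(n+1)^2$, we have at fixed $n$

$$D_{nn}=1-\tfrac12c_n\theta^2+O(\theta^4),\qquad D_{n,n+1}=-D_{n+1,n}=(n+1)\theta+O(\theta^3).\tag{S4}$$

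Larger jumps have total probability $O(\theta^4)$.

Let $m=2n+1$, regarded also as a diagonal matrix, and let $X$ have entries $|B_{nn'}|$. The commutators $[B,m]=2X$ and $[B,X]=2m$ give

$$DmD^{\mathsf T}=m\cosh2\eta+X\sinh2\eta .$$

One step of the chain therefore obeys

$$\mathbb E[m'|m]=m\cosh2\eta,\qquad\mathbb E[m'^2|m]=m^2\cosh^22\eta+c_n\sinh^22\eta\le m^2\cosh4\eta .\tag{S5}$$

We next bound the frequency derivative of the weights. Extend the sum $\sum(\partial_\eta w_{\mathbf n})^2$ to paths with any endpoint, which can only increase it. Cross terms between different steps vanish, since $\sum_{n'}D_{nn'}\partial_\eta D_{nn'}=0$. Also, $\sum_{n'}(\partial_\eta D_{nn'})^2=c_n\le m^2$. By Eq. (S5), the sum is at most $N\cosh^N4\eta\le Ne^{8N\eta^2}$.

Set $y=\sqrt N\theta$ and fix $Y$. For $0\le y\le Y$ and large $N$, we obtain

$$\sum_{\mathbf n}(\partial_yw_{\mathbf n})^2\le C,\qquad\sum_{\mathbf n\ne0}w_{\mathbf n}^2\le Cy^2 .\tag{S6}$$

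The second bound follows from the first because $w_{\mathbf n}(0)=0$ for $\mathbf n\ne0$.

#### 1.3. From frequency to time

The function $T-\langle T\rangle$ is analytic in the right half-plane and is $O(s^{-2})$ at infinity. Choose $Y^2\ge2\tau+2$. We invert the Laplace transform along the imaginary axis for $|s|\ge s_0=\cot(Y/\sqrt N)$, and along the right half of the circle $|s|=s_0$.

On the half circle, Eq. (S2) bounds the root-mean-square value of $T-\langle T\rangle$ by $e^{-Y^2{\rm Re}\,s/2}$ for large $N$. This part of the contour contributes at most $(2\pi)^{-1}\int e^{-{\rm Re}\,s}|ds|\le1/2$ in root mean square. It is negligible on the scale $N^{1/4}$.

The two rays contribute $\sum_{\mathbf n\ne0}A_{\mathbf n}\prod_j\zeta_j^{n_j}$ to $g-\langle g\rangle$, where

$$A_{\mathbf n}=-\frac1\pi{\rm Re}\int_0^Y\psi\,e^{i\varphi}dy,\qquad\psi=\frac{w_{\mathbf n}}{\sqrt N\sin^2\theta},\qquad\varphi=\sqrt N\xi y+\tau\cot\theta .\tag{S7}$$

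We claim that any set $\mathcal B$ of nonzero paths satisfies

$$\Big(\sum_{\mathcal B}A_{\mathbf n}^2\Big)^{1/2}\le C\left(N^{1/4}P^{1/8}+N^{1/8}\right),\qquad P=\sup_{y\le Y}\sum_{\mathcal B}w_{\mathbf n}^2 .\tag{S8}$$

To prove this, split $(0,Y]$ into dyadic intervals $I=[h,2h]$. On $I$, we have $\varphi''\ge\Lambda=c\sqrt N/h^3$ for every path. If $y_0$ minimizes $|\varphi'|$ on $I$, then $|\varphi'|\ge\Lambda|y-y_0|$.

Bound the integral directly where $|y-y_0|\le\Lambda^{-1/2}$, and integrate by parts elsewhere. The monotonicity of $\varphi'$ and the Cauchy–Schwarz inequality give

$$\left|\int_I\psi e^{i\varphi}dy\right|\le C\left(\Lambda^{-1/2}\sup_I|\psi|+\Lambda^{-3/4}\|\psi'\|_{L^2(I)}\right).$$

By Eq. (S6), $\sum_{\mathcal B}\|\psi'\|_{L^2(I)}^2\le CN/h^3$, and

$$\sum_{\mathcal B}\sup_Iw_{\mathbf n}^2\le2\int_0^{2h}\sum_{\mathcal B}|w_{\mathbf n}\partial_yw_{\mathbf n}|\,dy\le Ch\min(h,P^{1/2})\le Ch^{3/2}P^{1/4}.$$

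The interval $I$ thus contributes at most $C(N^{1/4}h^{1/4}P^{1/8}+N^{1/8}h^{3/4})$ to the left side of Eq. (S8). Summing over the dyadic values of $h$ proves the claim.

Now let $\mathcal B$ consist of the paths with more than $2Q$ jumps or with a jump larger than one. By Eq. (S5) and Doob's inequality, the chain exceeds level $M$ with probability at most $C/M$. Until it does, Eq. (S4) bounds the expected number of jumps by $C_M$, and that of larger jumps by $C_M/N$. Hence

$$P\le C/M+C_M/Q+C_M/N .$$

Let $N$, $Q$ and $M$ tend to infinity in that order. Equation (S8) shows that these paths make a vanishing mean-square contribution to $G$. It is therefore enough to treat paths with at most $2Q$ unit jumps and then let $Q\to\infty$.

#### 1.4. Distribution of the transmitted field

Consider a path with jumps $\epsilon_i=\pm1$ at atoms $j_1<\dots<j_{2q}$. Put $u_i=j_i/N$ and $\chi_j=e^{2ikz_j}$. Then

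$$\xi=1-2\sum_i\epsilon_iu_i\ge1,\qquad\prod_j\zeta_j^{n_j}=\prod_i\chi_{j_i}^{-\epsilon_i}.$$

A global phase is irrelevant, so we may take the $\chi_j$ independent and uniform.

By Eq. (S4), $N^qw_{\mathbf n}$ converges uniformly, together with its $y$ derivatives, to

$$W(y)=(-y^2)^q\prod_{\text{jumps }n\to n+1}(n+1)^2\ \exp\left[-\frac{y^2}2\int_0^1c_{n(u)}\,du\right].$$

To leading order, the phase in Eq. (S7) is stationary at $y=\sqrt{\tau/\xi}<Y$. At that point $\varphi=2\sqrt{N\tau\xi}+O(N^{-1/2})$ and $\varphi''\simeq2\tau\sqrt N/y^3$. By stationary phase, the path contributes to $G$ the term

$$N^{-q}\left[\xi^{1/4}\,W\!\big(\sqrt{\tau/\xi}\big)\cos\!\Big(2\sqrt{N\tau\xi}-\frac{3\pi}4\Big)+o(1)\right]\prod_i\chi_{j_i}^{-\epsilon_i},\tag{S9}$$

uniformly in the $u_i$. There are $O(N^{2q})$ such paths and they are orthogonal, so the errors vanish in mean square. Call $Z_Q$ the sum of the main terms over $1\le q\le Q$.

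*Gaussian statistics.* Expand a mixed moment of $Z_Q$ and $Z_Q^*$, labeling its factors by $f$. A term survives the average only if every atom in it appears at least twice. Terms in which some atom appears more than twice have fewer free indices and total $O(1/N)$. In the remaining terms, each atom belongs to exactly two factors.

Write the cosines as exponentials. Each pattern of shared atoms then gives a Riemann sum. With error $O(N^{-1/2})$, it equals an integral of the form

$$\int \mathcal A(u)\exp\Big[2i\sqrt N\sum_f\pm\sqrt{\tau\xi_f(u)}\Big]du,$$

where $\mathcal A$ is bounded and piecewise smooth. If the analytic phase is not constant, its gradient is nonzero almost everywhere. The integral then tends to zero by the Riemann–Lebesgue lemma.

The $\xi_f$ are nonconstant affine functions with constant term $1$. Distinct ones vanish on distinct hyperplanes. Their square roots, together with the constant function, are therefore linearly independent, because continuation around one hyperplane changes the sign of only one root.

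A constant phase thus requires the factors to form pairs with identical $\xi_f$. The members of a pair have the same atoms and the same $\epsilon_i$. Their average is nonzero only if one comes from $Z_Q$ and the other from $Z_Q^*$. This is Wick's rule for a circular Gaussian variable, which is determined by its moments.

The same argument applies to factors taken at several times. A pair with different values of $\tau$ has a nonconstant phase and drops out. For a pair at times $\tau+\lambda/\sqrt N$ and $\tau+\lambda'/\sqrt N$, the product of cosines is replaced by $\frac12\cos[(\lambda-\lambda')\sqrt{\xi/\tau}]$.

*Variance.* The limiting variance of $Z_Q$ is

$$\frac12\sum_{q=1}^Q\sum_{\epsilon}\int_{0<u_1<\dots<u_{2q}<1}\xi^{1/2}\,W^2\big(\sqrt{\tau/\xi}\big)\,d^{2q}u,\tag{S10}$$

where $\epsilon$ runs over sign sequences that keep the path nonnegative and return it to $0$.

Let the $2q+1$ flat segments of the path have levels $n_i$ and lengths $\Delta u_i$, and set $m_i=2n_i+1$. Change variables to the durations $\tau_i=\tau m_i\Delta u_i/\xi$. They sum to $\tau$ and satisfy $\sum_i\tau_i/m_i=\tau/\xi$. This projective map between simplices has Jacobian $\tau^{2q}\xi^{-2q-1}\prod_im_i$. Since the last segment has $m_{2q}=1$,

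$$\xi^{1/2}W^2\,d^{2q}u=\xi^{3/2}\prod_{i=0}^{2q-1}\frac{\max(n_i,n_{i+1})^2}{m_i}\ \exp\Big(-\sum_{i=0}^{2q}\frac{c_{n_i}}{m_i}\tau_i\Big)\,d\tau_0\cdots d\tau_{2q-1}.$$

The factor multiplying $\xi^{3/2}$ is the path probability of the walk (5), and $\xi=\tau/\ell_\tau$. As $Q\to\infty$, Eq. (S10) therefore increases to $F/2$, which is finite by Eq. (S8). Together with Secs. 1.1 and 1.3, this proves Eqs. (7)–(9).

#### 1.5. Short and long times

*Short times.* Paths with $2q$ jumps contribute at most $4^q(2q+1)^{3/2}(q\tau)^{2q}/(2q)!$ to $F$. For small $\tau$, those with $q\ge2$ total $O(\tau^4)$. The term $q=1$ of Eq. (S10) gives

$$F=\tau^2\int_0^1\frac{1-u}{(1+2u)^{3/2}}\exp\Big(-\tau\frac{1+4u}{1+2u}\Big)du+O(\tau^4).$$

At $\tau=0$ the integral equals $2-\sqrt3$, which proves the first part of Eq. (10).

*Return probability.* Let $p_n(\tau)$ be the probability that the walk started at $n$ is at $0$ at time $\tau$. Detailed balance gives ${\rm Prob}(n_\tau=n)=(2n+1)p_n$. Two walkers cannot cross without meeting, so $p_n$ is nonincreasing in $n$. Normalization then gives $p_n\le(n+1)^{-2}$.

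We use Nash's method [15]. Set

$$U=\sum_n(2n+1)p_n^2=p_0(2\tau),\qquad\mathcal E=\sum_n(n+1)^2(p_{n+1}-p_n)^2,$$

so that $U'=-2\mathcal E$. The Cauchy–Schwarz inequality gives $(2n+1)p_n^2\le4\mathcal E$. Splitting the sum for $U$ at $n=M$ yields $U\le4M\mathcal E+(M+1)^{-2}$. The choice $M=\lfloor\sqrt{2/U}\rfloor$ gives $U'\le-U^{3/2}/(4\sqrt2)$, and hence

$$p_n(\tau)\le p_0(\tau)\le C/\tau^2 .\tag{S11}$$

The generator of the walk maps $n^q$ to $\frac12q(q+1)n^{q-1}$ plus lower-order terms. The moments of $n_\tau/\tau$ therefore tend to $(q+1)!/2^q$, which are those of the density $4xe^{-2x}$. Monotonicity in $n$ then implies $\tau^2p_{\lfloor x\tau\rfloor}\to2e^{-2x}$ for $x>0$.

By Eq. (S11) and bounded convergence,

$$\tau^2p_0(2\tau)=\tau^2\,\mathbb E\,p_{n_\tau}(\tau)\to\int_0^\infty8xe^{-4x}dx=\tfrac12 .$$

Thus $p_0(\tau)\sim2/\tau^2$.

*Size of $\ell$.* Let $\mathcal H_n=\sum_{j=1}^n1/j$. From the rates (5), $\mathcal H_{n_\tau}-\ell_\tau$ is a martingale. Its variance is at most $2\mathbb E\ell_\tau=2\mathbb E\mathcal H_{n_\tau}=O(\ln\tau)$. Hence $\ell_\tau/\ln\tau\to1$ in probability.

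Now condition on $n_{2\tau}=0$. This multiplies the probability of any event in the first half of the walk by at most $p_0(\tau)/p_0(2\tau)\le C$. By reversibility, the same holds for the time-reversed second half. Under this conditioning, $\ell_{2\tau}/\ln\tau\to2$ in probability.

It remains to exclude rare small values of $\ell$. With $m_\tau=2n_\tau+1$, the process $m_\tau e^{-2\ell_\tau}$ is a martingale of mean one. Equation (S11) and Markov's inequality give

$${\rm Prob}\big(\ell_\tau<\tfrac14\ln\tau\big)\le{\rm Prob}(m_\tau\le\tau^{3/4})+{\rm Prob}(m_\tau e^{-2\ell_\tau}\ge\tau^{1/4})\le C\tau^{-1/4}.$$

The event $\{\ell_{2\tau}<\frac14\ln\tau,\ n_{2\tau}=0\}$ therefore has probability $O(\tau^{-9/4})$.

Since $1/\ell_\tau\le\tau^{-2}\int_0^\tau m_{\tau'}d\tau'$, every moment of $1/\ell_\tau$ is bounded for $\tau\ge1$. By Hölder's inequality with exponents $10$ and $10/9$, the rare event contributes $O(\tau^{-81/40})$ to the mean of $\ell_{2\tau}^{-3/2}$. This is negligible compared with $\tau^{-2}(\ln\tau)^{-3/2}$.

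Outside that event, bounded convergence applies. The walk with no jumps has probability $e^{-\tau}$ and can be ignored. We conclude that

$$F(\tau)\sim\tau^{3/2}\cdot\frac{2}{\tau^2}\cdot(2\ln\tau)^{-3/2},$$

which is the second part of Eq. (10).

#### 1.6. Fixed optical depth

By Eq. (S1), the coefficient of $\chi_j\chi_i^*$ in $T$, for $i<j$, is $t_1^Nr_1^2(t_1^2+r_1^2)^{j-i-1}$. Put $u=(j-i)/N$. On the circle $|s|=N$, this coefficient equals $s^{-2}e^{-N(1+2u)/s}[1+O(1/N)]$.

Inverting on that circle at $\tau=b/N$ gives the corresponding coefficient in $g$,

$$-\frac1N\sqrt{\frac b{1+2u}}\;J_1\!\left(2\sqrt{b(1+2u)}\right)+O(N^{-2}).$$

The sum of its squares over all pairs tends to the right side of Eq. (16).

Every other nonconstant monomial has degree at least four in the $\chi_j$ and $\chi_j^*$. The quantity $v^\dagger K^qv$ is a sum of $N^{q+1}$ monomials, one for each sequence of $q+1$ indices. Each entry of a sequence supplies at most one factor $\chi$ or $\chi^*$. A given monomial of degree at least four therefore arises from at most $(q+1)^4N^{q-3}$ sequences.

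These monomials contribute at most $(q+1)^2N^{q-1}$ to $v^\dagger K^qv$ in root mean square. Their contribution to $g$ is at most $N^{-1}\sum_q(q+1)^2b^q/q!$, which tends to zero. This proves Eq. (16).

### 2. Randomly filled lattices and general spacings

We prove Eq. (14) by comparing transfer matrices. Let $s$ be imaginary and put $\alpha=1/s$, with $|\alpha|\le Y/\sqrt N$ for an arbitrary fixed $Y$. Then

$$\frac1T=(M_N\cdots M_1)_{22},\qquad M_j=1-\alpha[\sigma_z+\Xi(\chi_j)],\qquad\Xi(\chi)=\begin{pmatrix}0&\chi^*\\-\chi&0\end{pmatrix}.$$

The response $Se^{-i\kappa\tau}\tilde g(S\tau)$ corresponds to the transmission $\tilde T$ of the fully random array at $\tilde\alpha=S/(s+i\kappa)$.

*Removing the correlations.* We use a standard martingale decomposition [16]. Add an auxiliary independent phase $\zeta_0=\chi_1/\chi_0$ with the same law as the others. Define

$$\beta=\frac\mu{1-\mu},\qquad h_j=\frac{\chi_j-\mu\chi_{j-1}}{1-\mu},\qquad V_j=1+\alpha\,\Xi(\beta\chi_j).$$

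Given the preceding atoms, $h_j$ has mean zero and mean square modulus $S$. Direct multiplication gives

$$V_j^{-1}M_jV_{j-1}=1-\alpha[\sigma_z+\Xi(h_j)]+\alpha^2\Pi_j+O(|\alpha|^3).$$

The diagonal entries of $\Pi_j$ are complex conjugates of each other, with

$$(\Pi_j)_{22}=-\beta-|\beta|^2+(|\beta|^2+\beta^*)\zeta_{j-1}.$$

The conditional mean of this entry is $-\beta=\frac12-\frac S2-i\kappa$. The off-diagonal entries are linear in $\chi_j$, $\chi_{j-1}$ or their conjugates. Their sums over consecutive atoms have bounded conditional mean, because $\sum_j\mu^j$ converges.

*Blocks.* Group the atoms into blocks of fixed length $L$. For large $N$, the product over a block has the form

$$e^{-L\alpha\sigma_z}+L\alpha^2\Big(i\kappa\sigma_z-\frac S2\Big)-\alpha\,\Xi(H)+\alpha^2(X_1+X_2).\tag{S12}$$

Here $H=\sum h_j$ over the block. The matrix $X_1$ has zero mean given the earlier blocks and satisfies $|X_1|\le C_L$. The matrix $X_2$ satisfies $|X_2|\le C$, with $C$ independent of $L$. To obtain Eq. (S12), note that the products of two first-order terms have total conditional mean $\alpha^2L(L-1)/2$.

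In the fully random array, end the $l$th block at atom $\lfloor lL/S\rfloor$. A block of $\tilde L$ atoms has mean $(1-\tilde\alpha\sigma_z)^{\tilde L}$, where $\tilde\alpha=S\alpha-i\kappa S\alpha^2+O(|\alpha|^3)$.

To correct the rounding, put $e_l=S\lfloor lL/S\rfloor-lL$. Multiply the block by $e^{\alpha e_l\sigma_z}$ on the left and by $e^{-\alpha e_{l-1}\sigma_z}$ on the right. These factors cancel between neighboring blocks. The result again has the form (S12), with $H$ replaced by $\tilde H=S\sum\tilde\chi_j$.

*Joint realization.* The conditional mean of $h_j^2$ is proportional to $\chi_{j-1}^2$. Since $\langle\zeta^2\rangle\ne1$, the block average of $\chi_j^2$ tends to zero in mean square as $L\to\infty$. The central limit theorem for bounded martingale differences [16] then shows that $H/\sqrt L$ tends to a circular Gaussian variable of variance $S$.

The same is true of $\tilde H/\sqrt L$, and the second moments converge in both cases. The two variables can therefore be coupled with a vanishing mean-square difference. The conditional law of $H$ depends on earlier blocks only through a rotation, and the law of $\tilde H$ is rotation invariant. We can thus draw the two arrays block by block so that

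$$\langle|H-\tilde H|^2\mid\text{earlier blocks}\rangle\le L\varepsilon_L^2,\qquad\varepsilon_L\to0 .$$

This construction does not depend on $s$.

*Comparison.* The conditional mean of each block is unitary up to $O(L|\alpha|^2)$, and its conditional variance is $O(L|\alpha|^2)$. Since $N|\alpha|^2\le Y^2$, both products of blocks stay bounded in mean square.

Corresponding blocks differ by $O(|\alpha|^2)$ in conditional mean. Their difference has conditional mean square at most $CL\varepsilon_L^2|\alpha|^2+C_L|\alpha|^4$. Let $\Delta_l$ be the difference of the two products after $l$ blocks. Separating its conditional mean and variance gives, for large $N$,

$$\langle|\Delta_l|^2\rangle\le(1+CL|\alpha|^2)\langle|\Delta_{l-1}|^2\rangle+CL|\alpha|^2(\varepsilon_L^2+L^{-2}).$$

We iterate this over at most $N/L$ blocks. The end factors and the incomplete last blocks differ from the identity by at most $C_L|\alpha|$. Also, $|T-\tilde T|\le|1/T-1/\tilde T|$, because $|T|,|\tilde T|\le1$. Hence

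$$\langle|T-\tilde T|^2\rangle\le\frac{C_Y\left[N(\varepsilon_L^2+L^{-2})+C_L\right]}{|s|^2}\qquad\text{for }|s|\ge\frac{\sqrt N}Y .$$

For smaller $|s|$ we use $|T-\tilde T|\le2$. By Plancherel's theorem, the upper limit of the left side of Eq. (14) as $N\to\infty$ is at most $C_Y(\varepsilon_L^2+L^{-2})+C/Y$. Letting $L$ grow sufficiently slowly with $N$, and then taking $Y\to\infty$, proves Eq. (14).
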